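\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open question}

\newcommand{\proof}{{\par\noindent {\bf Proof}\space\space}}
\newcommand{\proofbox}{\begin{flushright}$\Box$\end{flushright}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}

\title{Tight products with exponentially large base graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em random tight product} is an $n$-lift of a $2d$-regular base graph that uses only $d$ random permutations. Daniely and Linial bounded its new eigenvalues by $O(d^{3/4})$ when the base is fixed. The optimal bound $2\sqrt{2d-1}+\epsilon$ is now known for bases of size quasi-polynomial in $n$. We prove it for every base with at most $e^{cn}$ vertices. We also show that the bound $O(d^{3/4})$ persists up to $e^{cn\log n}$ vertices, a range that is best possible apart from the value of $c$. It follows that a tight product of $k$ independent random $n$-vertex graphs is almost surely nearly Ramanujan for $k\le cn/\log n$, and an expander for $k=o(n)$. In degree $4$ the last condition is also necessary.
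\end{abstract}

\section{Introduction and Background}

\subsection{Notations and conventions}
Graphs may have loops and parallel edges. We fix $d\ge2$ and put $q=2d-1$. For a tuple $\sigma=(\sigma_1,\ldots,\sigma_d)$ of permutations of a set, $G(\sigma)$ is the $2d$-regular graph with an edge $(i,v)$ from $v$ to $\sigma_i(v)$ for each $i$ and $v$. The letter $\pi$ stands for a tuple in $S_n^d$, which is uniformly random in probabilistic statements. The matrix $P_\alpha$ of a permutation $\alpha$ sends $e_u$ to $e_{\alpha(u)}$. The group of orthogonal $N\times N$ matrices is $\Or_N$, and $\one$ is the all-ones vector. We use the Euclidean norm for vectors and the operator norm for matrices. Unless stated otherwise, constants depend only on $d$ and $\epsilon$, and $n$ is large in terms of them.

Let $\Sigma=\{g_1^{\pm1},\ldots,g_d^{\pm1}\}$. For a $d$-tuple $R$ of permutations or orthogonal matrices, put $R_s=R_i^{\pm1}$ when $s=g_i^{\pm1}$, and $R(w)=R_{s_L}\cdots R_{s_1}$ when $w=s_1\cdots s_L$. The word $w$ is {\em reduced} if $s_{t+1}\ne s_t^{-1}$ for all $t<L$, and {\em cyclically reduced} if also $s_1\ne s_L^{-1}$.

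\subsection{Expanders and Ramanujan graphs}
By the Alon--Boppana bound \cite{Nil}, a large $2d$-regular graph has second eigenvalue at least $2\sqrt q-o(1)$. Friedman \cite{Fri} proved that with probability $1-o(1)$ all the nontrivial eigenvalues of $G(\pi)$ are at most $2\sqrt q+\epsilon$ in absolute value. Other proofs and refinements appear in \cite{Bor,CGTV,HMY}. A central difficulty is that small dense subgraphs, called {\em tangles}, occur with polynomially small probability and dominate the high moments of the adjacency matrix.

\subsection{Tight products}
Daniely and Linial \cite{DL} introduced the following model.
\begin{definition}
Let $G_B=G(\sigma)$ be a {\em base graph} on $N$ vertices. Its {\em random tight product} with $G(\pi)$ is the graph $H=G((\sigma_1,\pi_1),\ldots,(\sigma_d,\pi_d))$ on $V(G_B)\times[n]$. We write $\mu(H)$ for the largest absolute value of a {\em new} eigenvalue of $H$, that is, an eigenvalue on $\R^N\otimes\one^\perp$.
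\end{definition}
More generally, for $U\in\Or_N^d$ let
$$A(U,\pi)=\sum_{i=1}^d\left(U_i\otimes P_{\pi_i}+U_i^T\otimes P_{\pi_i}^T\right),$$
and let $\mu(U,\pi)$ be the norm of its restriction to $\R^N\otimes\one^\perp$. The choice $U_i=P_{\sigma_i}$ gives $\mu(U,\pi)=\mu(H)$.

It is shown in \cite{DL} that $\E[\mu(H)]\le32^{1/4}d^{3/4}+o(1)$ for a fixed base, and conjectured that $\mu(H)\le2\sqrt q+\epsilon$ almost surely. That conjecture follows from the strong convergence theorem of Bordenave and Collins \cite{BC19}; see also \cite{CGTV}. However, the model saves the most randomness when the base is much larger than $n$. The widest range that we know of is due to Bordenave and Collins \cite[Theorem 1.4]{BC23}. They allow $N\le n^{(\log n)^{1-o(1)}}$, and their theorem covers arbitrary matrix coefficients, whereas ours are orthogonal. For Gaussian or Haar unitary matrices in place of permutations, Chen, Garza-Vargas and van Handel \cite{CGV} reach $N=e^{o(n)}$, following \cite{Pis,BC23,MS}. Their proof uses exponential concentration of the norm, which tangles rule out for permutations.

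In section \ref{se:exp} we prove that $\mu(H)\le2\sqrt q+\epsilon$ with probability $1-O(1/n)$ whenever $N\le e^{cn}$. We perturb each permutation by a random reflection that hardly affects the extreme eigenvector. Conditioned on an auxiliary graph, the perturbed matrices have independent blocks of mean zero, and the trace method then works with words of length linear in $n$. The argument is self-contained, and its case $N=1$ is Friedman's theorem.

In section \ref{se:beyond} we prove that $\mu(H)\le q^{3/4}+q^{1/4}+\epsilon$ with the same probability whenever $N\le e^{cn\log n}$. This is below the bound of \cite{DL} for every $d\ge2$. We also exhibit a connected base with $e^{O(n\log n)}$ vertices for which $\mu(H)=2d-o(1)$. We end with the closing question of \cite{DL}, about products of a growing number of random factors.

\section{Exponentially large base graphs}\label{se:exp}

\subsection{Background: Cyclically reduced words}
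For $x\ge0$ let $\vartheta(x)$ be the number $\theta\ge\sqrt q$ with $\theta+q/\theta=\max(x,2\sqrt q)$. This function is nondecreasing and $\vartheta(2d)=q$. Let $\mathcal C_L$ be the set of cyclically reduced words of length $L$. The next lemma is a standard consequence of the Ihara--Bass identity.

\begin{lemma}\label{le:trace}
Let $R\in\Or_m^d$, $A=\sum_{s\in\Sigma}R_s$ and $\theta=\vartheta(\|A\|)$. For every even $L\ge2$,
$$\theta^L-3mq^{L/2}\ \le\ \sum_{w\in\mathcal C_L}\Tr R(w)\ \le\ (q+1)m\theta^L.$$
\end{lemma}
\proof
Call the middle sum $c_L$. Let $A_j$ be the sum of $R(w)$ over all reduced words of length $j$, and let $B_j=2q^{j/2}T_j(A/2\sqrt q)$, where $T_j$ is the Chebyshev polynomial. We have $A_1=B_1=A$, $A_2=A^2-(q+1)I$ and $B_2=A^2-2qI$. Both sequences satisfy $Z_{j+1}=AZ_j-qZ_{j-1}$ for $j\ge2$. Checking $j=3,4$ and using the recurrence gives $A_j-qA_{j-2}=B_j-B_{j-2}$ for all $j\ge3$.

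A nonempty reduced word is uniquely of the form $vwv^{-1}$, without cancellation and with $w$ cyclically reduced. Given $w$, there are $(q-1)q^{j-1}$ choices of $v$ of length $j\ge1$. Hence $\Tr(A_L-qA_{L-2})=c_L-c_{L-2}$ for even $L\ge4$. Since $c_2=\Tr A_2$, we get
$$c_L=\Tr B_L+(q-1)m.$$
All eigenvalues of $B_L$ lie in $[-2q^{L/2},2\theta^L]$, and if $\theta>\sqrt q$ then one of them is at least $\theta^L$. Both inequalities follow.
\proofbox

\subsection{The optimal bound}

\begin{theorem}\label{th:main}
For every $d\ge2$ and $\epsilon>0$ there are $c,C>0$ such that for all $n$, all $N\le e^{cn}$ and all $U\in\Or_N^d$,
$$\Pr\left[\mu(U,\pi)>2\sqrt{2d-1}+\epsilon\right]\le C/n.$$
In particular, $\E[\mu(H)]\le2\sqrt{2d-1}+o(1)$ for any base graphs with $e^{o(n)}$ vertices.
\end{theorem}

The proof has three ingredients: {\em reflected permutations}, the {\em host graph} and {\em repetitive circuits}. The idea of combining mean-zero weights with the sparsity of small subgraphs comes from the work on random $2$-lifts by Bilu and Linial \cite{BL} and by Mohanty, O'Donnell and Paredes \cite{MOP}.

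\medskip
{\em Reflected permutations:} Fix an integer $M\ge d$. Split $[n]$ into $m=\lfloor n/M\rfloor$ intervals $I_1,\ldots,I_m$ of sizes between $M$ and $2M$. Let $J_j$ be the orthogonal projection onto the indicator vector of $I_j$. For $i\in[d]$ and $j\in[m]$, choose independently and uniformly $\alpha_i,\beta_i\in S_n$, a permutation $\tau_{ij}$ of $I_j$, and a bit $z_{ij}\in\{0,1\}$. Put
$$\pi_i=\beta_i\Big(\prod_j\tau_{ij}\Big)\alpha_i^{-1},\qquad Q_i=P_{\alpha_i}\Big(\sum_jz_{ij}J_j\Big)P_{\alpha_i}^T,\qquad V_i=P_{\pi_i}(I-2Q_i).$$
This construction has two properties.
\begin{enumerate}
\item The tuple $\pi$ is uniform and independent of the projections $Q_i$. This is because the $\beta_i$ are uniform.
\item The matrix $P_{\beta_i}^TV_iP_{\alpha_i}$ is block diagonal, with blocks $P_{\tau_{ij}}(I-2z_{ij}J_j)$. Given $\alpha$ and $\beta$, these $dm$ blocks are independent orthogonal matrices with mean $J_j(I-J_j)=0$.
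\end{enumerate}
Let $\tilde A=\sum_{s\in\Sigma}U_s\otimes V_s$, acting on the whole of $\R^N\otimes\R^n$.

\begin{lemma}\label{le:reflect}
For every $\lambda$, $\ \Pr[\mu(U,\pi)>\lambda+4d/M]\le2\Pr[\|\tilde A\|>\lambda]$.
\end{lemma}
\proof
Condition on $\pi$ and write $A=A(U,\pi)$. Fix a unit vector $X\in\R^N\otimes\one^\perp$ with $|\langle X,AX\rangle|=\mu(U,\pi)$. Each $X^i=(U_i\otimes P_{\pi_i})^TX$ is also a unit vector in $\R^N\otimes\one^\perp$, and
$$|\langle X,(A-\tilde A)X\rangle|=4\Big|\sum_i\langle X^i,(I\otimes Q_i)X\rangle\Big|\le2\sum_i\left(\|(I\otimes Q_i)X^i\|^2+\|(I\otimes Q_i)X\|^2\right).$$
The matrix $\E[Q_i]$ commutes with all permutation matrices, so it is a scalar on $\one^\perp$. As $\sum_jJ_j$ is a projection of rank $m$ that fixes $\one$, this scalar is $\frac{m-1}{2(n-1)}\le\frac1{2M}$. By property 1, the right side above has conditional expectation at most $2d/M$. So with conditional probability at least $1/2$ we have $\|\tilde A\|\ge\mu(U,\pi)-4d/M$.
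\proofbox

{\em The host graph:} The host $\Gamma$ is a bipartite multigraph determined by $\alpha$ and $\beta$. Its nodes are the {\em points} $u\in[n]$ and the {\em blocks} $(i,j)\in[d]\times[m]$, and its edges are indexed by $[n]\times\Sigma$. The edge $(u,g_i)$ joins $u$ to the block $(i,j)$ with $u\in\alpha_i(I_j)$. The edge $(u,g_i^{-1})$ joins $u$ to the block $(i,j)$ with $u\in\beta_i(I_j)$. All degrees are at most $4M$. We call a multigraph {\em $(\eta,\ell)$-sparse} if every set of $f\le\ell$ edges touches at least $(1-\eta)f$ nodes.

\begin{lemma}\label{le:sparse}
Let $0<\eta<1$ and $\delta=(400M)^{-1/\eta}$. The host is $(\eta,\delta n)$-sparse with probability at least $1-2/(\delta n)$.
\end{lemma}
\proof
Each edge arises from an event $\alpha_i(x)=u$ or $\beta_i(x)=u$. At most $4M$ such events join a given point to a given block, so at most $Mv^2$ of them lie within a given set of $v$ nodes. Any $f\le n/2$ of these events hold together with probability at most $(2/n)^f$. There are at most $2n$ nodes. So for $v<f\le\delta n$, the probability that some $f$ edges touch exactly $v$ nodes is at most
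$$\binom{2n}{v}\binom{Mv^2}{f}\Big(\frac2n\Big)^f\le(2e^2)^f\Big(\frac nf\Big)^v(eMf)^f\Big(\frac2n\Big)^f=(4e^3M)^f\Big(\frac fn\Big)^{f-v}.$$
If $v<(1-\eta)f$, then $(f/n)^{f-v}\le(f/n)\delta^{\eta f-1}$. There are at most $2^f$ values of $v$, and $8e^3M\delta^\eta\le1/2$. The total is therefore at most $(\delta n)^{-1}\sum_ff2^{-f}=2/(\delta n)$.
\proofbox

{\em Repetitive circuits:} A {\em circuit} of length $\ell$ in a loopless multigraph is a closed walk $\gamma=(x_0,e_1,x_1,\ldots,e_\ell,x_\ell=x_0)$ with $e_{t+1}\ne e_t$ for all $t\in[\ell]$, where $e_{\ell+1}=e_1$. At time $t\in[\ell]$ it {\em visits} $x_t$, using the edges $e_t$ and $e_{t+1}$. The circuit is {\em repetitive} if each of its edges has an endpoint that is visited at least twice.

The proof below is an encoding argument, as in \cite{MOP}. Its choice of one distinguished edge per node is modelled on the use of orientations to bound the spectral radius of sparse graphs \cite{Hay}.

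\begin{lemma}\label{le:circuits}
Let $\Gamma$ be a loopless $(\eta,\ell)$-sparse multigraph with degrees at most $\Delta$, where $0<\eta\le1/6$. For each node $x$, let $p_x$ be a symmetric stochastic matrix indexed by the edges at $x$. Put $\kappa=6\eta\log\frac{e\Delta^2}{6\eta}$. Then, summing over all repetitive circuits of length $\ell$,
$$\sum_\gamma\prod_{t=1}^\ell\sqrt{p_{x_t}(e_t,e_{t+1})}\ \le\ 2|E(\Gamma)|\,e^{\kappa\ell}.$$
\end{lemma}
\proof
Fix a repetitive circuit $\gamma$ and write $p(t)=p_{x_t}(e_t,e_{t+1})$. Degrees now refer to the subgraph traced by $\gamma$, so they are at least $2$. Call a node of this subgraph {\em plain} if it has degree $2$ and is visited at least twice, and {\em special} otherwise.

There are at most $5\eta\ell$ special nodes. Indeed, sparsity gives $\sum_x(\deg x-2)\le2\eta\ell$. So there are at most $2\eta\ell$ nodes of degree at least $3$, and at most $6\eta\ell$ edges meet them. A node that is visited once has two edges, each traversed once. The other end of such an edge is visited at least twice, so that end cannot have degree $2$. Hence at most $3\eta\ell$ nodes are visited once.

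Let $o(x)$ be the edge at $x$ that $\gamma$ traverses most often, with ties broken by a fixed order on $E(\Gamma)$. Call a visit to $x$ {\em stray} if it does not use $o(x)$. This can only happen at a special node. Let $F_k$ be the set of edges traversed at least $k$ times. The number of visits to $x$ that use $o(x)$ equals the number of traversals of $o(x)$, which is the number of $k\ge1$ such that $F_k$ touches $x$. Summing over $x$ and using sparsity, at least $(1-\eta)\sum_k|F_k|=(1-\eta)\ell$ visits are not stray.

All visits to a plain node $x$ have the same value of $p(t)$, which we call $p^x$. Define
$$\Phi(\gamma)=\prod_{x\text{ plain}}p^x\prod_{t:\ x_t\text{ special},\ e_t=o(x_t)}p(t).$$
The reversed circuit $\bar\gamma$ has the same plain nodes and the same edges $o(x)$. A visit to a special node contributes to at most one of $\Phi(\gamma)$ and $\Phi(\bar\gamma)$, and a plain node is visited at least twice. Since all factors are at most $1$, we get $\prod_tp(t)\le\Phi(\gamma)\Phi(\bar\gamma)$. By the inequality of arithmetic and geometric means, the sum in the lemma is at most $\sum_\gamma\Phi(\gamma)$.

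The {\em hint} of $\gamma$ lists the times of the stray visits and of the first visits to special nodes. For each listed time $t$ it records $e_{t+1}$ and $o(x_t)$, by their positions among the edges of $\Gamma$ at $x_t$. At most $6\eta\ell$ times are listed, so the number of possible hints is at most $(e/6\eta)^{6\eta\ell}\Delta^{12\eta\ell}=e^{\kappa\ell}$.

Given a hint and $(x_0,e_1)$, generate a random walk as follows. At time $t$ choose $e_{t+1}$ by the first rule that applies, and abort if that rule cannot be carried out.
\begin{enumerate}
\item If $t$ is listed, follow the hint, mark $x_t$ and remember $o(x_t)$.
\item If $x_t$ is marked, leave by $o(x_t)$, unless $e_t=o(x_t)$. In that case draw $e_{t+1}$ from $p_{x_t}(e_t,\cdot)$.
\item If this is the first visit to $x_t$, draw $e_{t+1}$ from $p_{x_t}(e_t,\cdot)$.
\item Of the two edges used in the first visit to $x_t$, leave by the one other than $e_t$.
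\end{enumerate}
Each circuit $\gamma$ with this hint and this start is generated with probability at least $\Phi(\gamma)$. So $\Phi$ sums to at most $1$ over these circuits. There are $2|E(\Gamma)|$ starts, and the lemma follows.
\proofbox

\proof (of Theorem \ref{th:main}).
Choose $M\ge d$ with $4d/M\le\epsilon/2$, and let $\Delta=4M$. Choose $\eta\le1/6$ so small that $\lambda=2\sqrt q\cosh(3\kappa)$ is at most $2\sqrt q+\epsilon/2$. Note that $\vartheta(\lambda)=\sqrt q\,e^{3\kappa}$. Take $\delta$ from Lemma \ref{le:sparse}, and let $L$ be the largest even integer not exceeding $\delta n/2$. Condition on $\alpha,\beta$ for which the host is $(\eta,\delta n)$-sparse.

For $w=s_1\cdots s_L\in\mathcal C_L$ we have
$$\Tr V(w)=\sum_{u_0,u_1,\ldots,u_L=u_0}\ \prod_{t=1}^LV_{s_t}(u_t,u_{t-1}).$$
The entry $V_s(v,u)$ vanishes unless the host edges $(u,s)$ and $(v,s^{-1})$ end in the same block. Each remaining term thus describes a closed walk of length $2L$ in $\Gamma$. This walk is a circuit because $w$ is cyclically reduced, and it determines $w$ and the $u_t$. If some block is visited exactly once, the term has expectation zero by property 2. Otherwise the circuit is repetitive, since every edge of $\Gamma$ meets a block.

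At a point $x$, let $p_x(e,f)=1/q$ for $e\ne f$ and $p_x(e,e)=0$. At a block $x=(i,j)$, give the pair of edges $(u,g_i),(v,g_i^{-1})$ the value $V_i(v,u)^2$, in either order, and give all other pairs the value $0$. These matrices are symmetric, and they are stochastic by property 2. The absolute value of a term is $q^{L/2}\prod_t\sqrt{p_{x_t}(e_t,e_{t+1})}$. Lemma \ref{le:circuits} applies for every outcome of the $\tau_{ij}$ and $z_{ij}$, so
$$\sum_{w\in\mathcal C_L}|\E\Tr V(w)|\le4dn\,q^{L/2}e^{2\kappa L}.$$
Now apply Lemma \ref{le:trace} to $R_i=U_i\otimes V_i$. Since $|\Tr U(w)|\le N$,
$$\E\big[\vartheta(\|\tilde A\|)^L\big]\le Nnq^{L/2}\left(3+4de^{2\kappa L}\right)\le6dNnq^{L/2}e^{2\kappa L}.$$
By Markov's inequality, $\|\tilde A\|>\lambda$ has conditional probability at most $6dNne^{-\kappa L}$. Lemmas \ref{le:reflect} and \ref{le:sparse} now give
$$\Pr[\mu(U,\pi)>2\sqrt q+\epsilon]\le\frac4{\delta n}+12dNne^{-\kappa L}.$$
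Take $c=\kappa\delta/4$. The claim about $\E[\mu(H)]$ follows because $\mu(H)\le2d$.
\proofbox

\section{Beyond exponential size}\label{se:beyond}

\subsection{A large deviation bound}
A random graph has a sparse cut with probability $e^{-O(n)}$. Such events spoil the expected trace for words much longer than $n$, an obstacle discussed in the Gaussian setting in \cite{CGV}. The next proposition shows that, for small bases, a single exceptional set accounts for all events of this kind.

\begin{proposition}\label{pr:ld}
For every $\epsilon>0$ there is $c>0$ with the following property. For large $n$ there is a set $\G\subset S_n^d$ of probability $1-O(1/n)$ such that for all $N\le n$ and all $U\in\Or_N^d$,
$$\Pr\left[\pi\in\G\text{ and }\mu(U,\pi)>2\sqrt q+\epsilon\right]\le e^{-cn\log n}.$$
\end{proposition}

We will show that an eigenvector with a large eigenvalue predicts many edges from the other edges. The following lemma says that such predictions rarely succeed. Its proof uses Maurey's sampling method, through the matrix Bernstein inequality \cite[Theorem 1.6]{Tro}. This states that if $Z_j$ are independent $m\times m$ matrices of mean zero with $\|Z_j\|\le R$, and both $\sum_j\E Z_jZ_j^T$ and $\sum_j\E Z_j^TZ_j$ have norm at most $v$, then
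$$\Pr\Big[\big\|\textstyle\sum_jZ_j\big\|\ge t\Big]\le2m\exp\Big(-\frac{t^2/2}{v+Rt/3}\Big).$$

\begin{lemma}\label{le:predict}
Given $0<a<1$ and $b,K>0$, there is $c>0$ such that the following holds for large $n$. Let $|D|=|D'|\le n$ and $m\le n^3$. Let $W_u$ $(u\in D)$ and $W'_v$ $(v\in D')$ be $N\times m$ matrices of norm at most $n^{-a}$. Call $y\in\R^m$ {\em admissible} if
\begin{enumerate}
\item $\|y\|^2\le K$, and all the vectors $W_uy$ and $W'_vy$ have squared norm at most $K/n$;
\item the matrix with columns $W'_vy$ $(v\in D')$ has norm at most $n^{-a}$.
\end{enumerate}
For a uniformly random bijection $\tau:D\to D'$, put $F_\tau(y)=\sum_{u\in D}\langle W_uy,W'_{\tau(u)}y\rangle$. Then the probability that $F_\tau(y)\ge b$ for some admissible $y$ is at most $e^{-cn\log n}$.
\end{lemma}
\proof
First fix an admissible $y$. If $F_\tau(y)\ge b/2$, then at least $k=\lceil bn/4K\rceil$ of its terms are at least $b/4n$. For each $u$ we have $\sum_v\langle W_uy,W'_vy\rangle^2\le Kn^{-1-2a}$, so at most $16Kb^{-2}n^{1-2a}$ values of $\tau(u)$ give such a term. The bijection takes $k$ prescribed values with probability at most $1/k!\le(e/k)^k$. Hence, for a suitable $c>0$,
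\begin{equation}\label{eq:fixed}
\Pr[F_\tau(y)\ge b/2]\le2^n\left(16eKb^{-2}n^{1-2a}/k\right)^k\le e^{-2cn\log n}.
\end{equation}

Next fix $\tau$. Put
$$S=\Big(I+\sum_uW_u^TW_u+\sum_vW_v'^TW'_v\Big)^{1/2},\qquad Z_u=S^{-1}W_u^TW'_{\tau(u)}S^{-1}.$$
An admissible $y$ has $\|Sy\|^2\le3K$. Each $Z_u$, as well as $\sum_uZ_uZ_u^T$ and $\sum_uZ_u^TZ_u$, has norm at most $n^{-2a}$. Form $B\subset D$ by keeping each element independently with probability $n^{-a}$. The Bernstein inequality, with $R=v=n^{-a}$, shows that $\|n^a\sum_{u\in B}Z_u-\sum_{u\in D}Z_u\|\le b/12K$ with probability $1-o(1)$. So there is a set $B$ with $|B|\le2n^{1-a}$ such that
$$\Big|F_\tau(y)-n^a\sum_{u\in B}\langle W_uy,W'_{\tau(u)}y\rangle\Big|\le b/4\qquad\text{for all admissible }y.$$

There are $e^{o(n)}$ possible pairs $(B,\tau|_B)$. For each of them fix an admissible $y^*$ that maximizes the sum over $B$. If $F_\tau(y)\ge b$ for some admissible $y$, then $F_\tau(y^*)\ge b/2$ for one of these vectors. A union bound with (\ref{eq:fixed}) finishes the proof.
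\proofbox

\proof (of Proposition \ref{pr:ld}).
Put $\lambda_0=2\sqrt q+\epsilon/2$, $\lambda_1=2\sqrt q+\epsilon$ and $\theta_1=\vartheta(\lambda_1)$. We may assume that $\lambda_1<2d$. Let $h=\lfloor\frac1{10}\log_{2d}n\rfloor$. Call a vertex of $G(\pi)$ {\em tree-like} if distinct reduced words of length at most $h$ take it to distinct vertices.

{\em The set $\G$:} It consists of the tuples $\pi$ such that
\begin{enumerate}
\item[(G1)] $\mu(U',\pi)\le\lambda_0$ for every orthogonal tuple $U'$ of dimension at most $n^{1/3}$;
\item[(G2)] at most $n^{3/4}$ vertices are not tree-like.
\end{enumerate}
For (G1), note that $\Or_k$ has an $(\epsilon/8d)$-net of size $e^{O(k^2)}$ in the operator norm. The direct sum of all $d$-tuples from these nets, over all $k\le n^{1/3}$, has dimension $\exp(O(n^{2/3}))$. Apply Theorem \ref{th:main} to it with $\epsilon/4$. Passing to the nets changes $\mu$ by at most $\epsilon/4$, so (G1) fails with probability $O(1/n)$.

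For (G2), reveal one by one the $O(n^{1/10})$ edges on the paths of length $h$ from two given vertices. Each leads to a vertex already seen with conditional probability $O(n^{-9/10})$. If neither root is tree-like, then every component of the revealed graph has a cycle, so this happens at least twice. That has probability $O(n^{-8/5})$. The number $Z$ of vertices that are not tree-like thus satisfies $\E[Z(Z-1)]=O(n^{2/5})$, and (G2) fails with probability $O(1/n)$.

Replacing $U$ by $-U$ negates $A=A(U,\pi)$, so it suffices to treat positive eigenvalues. Fix $\pi\in\G$ and a unit vector $X=\sum_uX_u\otimes e_u\in\R^N\otimes\one^\perp$ with $AX=\lambda X$ and $\lambda>\lambda_1$. Explicitly,
\begin{equation}\label{eq:eig}
\lambda X_u=\sum_{t\in\Sigma}U_t^{-1}X_{\pi_t(u)}.
\end{equation}
None of the constants chosen below depends on $U$, $\pi$ or $X$.

{\em The eigenvector is spread out:} Take unit vectors $\xi\in\R^N$ and $\phi\perp\one$. Let $E_j$ be the span of the vectors $U(w)\xi$ with $|w|\le j$, so that $\dim E_h\le n^{1/3}$. The map $U_i$ sends $E_{h-1}+U_i^{-1}E_{h-1}\subset E_h$ isometrically into $E_h$. Extend this restriction to an orthogonal map $U'_i$ of $E_h$. Then $U'(w)\xi=U(w)\xi$ for $|w|\le h$, and (G1) gives $\|A^h(\xi\otimes\phi)\|\le\lambda_0^h$. Hence $|\langle X,\xi\otimes\phi\rangle|\le(\lambda_0/\lambda_1)^h$. So the matrix with columns $X_u$ has operator norm
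\begin{equation}\label{eq:flat}
\|X\|_{\rm op}\le n^{-2a_0}
\end{equation}
for some constant $a_0>0$.

Next let $x_u=\|X_u\|$, and let $A_0$ be the adjacency matrix of $G(\pi)$. By (\ref{eq:eig}), $\lambda_1^jx\le A_0^jx$ entrywise for every $j$. Split $x$ into its components along $\one$ and $\one^\perp$, and apply (G1) in dimension $1$. For every $S\subset[n]$ and every $j$ this gives
\begin{equation}\label{eq:deloc}
\Big(\sum_{u\in S}x_u^2\Big)^{1/2}\le(2d/\lambda_1)^j\sqrt{|S|/n}+(\lambda_0/\lambda_1)^j.
\end{equation}

{\em Messages:} Let $\theta=\vartheta(\lambda)\in[\theta_1,q]$. We pass to the usual non-backtracking eigenvector
$$Y_{u,s}=X_u-\theta^{-1}U_s^{-1}X_{\pi_s(u)}\qquad(u\in[n],\ s\in\Sigma).$$
It satisfies $\|Y\|^2\le8d$. By (\ref{eq:eig}) and $\lambda=\theta+q/\theta$,
\begin{equation}\label{eq:rec}
Y_{u,s}=\theta^{-1}\sum_{t\ne s}U_t^{-1}Y_{\pi_t(u),t^{-1}}.
\end{equation}
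The {\em messages} of an edge $e=(i,u)$, with $v=\pi_i(u)$, are $Y_{u,g_i}$ and $Y_{v,g_i^{-1}}$. Put
$$r_e=\langle U_iY_{u,g_i},Y_{v,g_i^{-1}}\rangle=(1+\theta^{-2})\langle U_iX_u,X_v\rangle-\theta^{-1}(x_u^2+x_v^2).$$
Summing over the $dn$ edges,
$$\sum_er_e=(1+\theta^{-2})\frac\lambda2-\frac{q+1}\theta=\frac{(\theta^2-q)(\theta^2-1)}{2\theta^3}\ \ge\ b:=\frac{\theta_1^2-q}{q^3}>0.$$
Also $|r_e|\le2(x_u^2+x_v^2)$. By (\ref{eq:deloc}) with a large constant $j$, there is a constant $\gamma\in(0,1)$ such that any set of at most $2\gamma n$ edges contributes at most $b/2$ to the sum. So more than $2\gamma n$ edges have $r_e\ge b/(2dn)$. Put $K=16d/\gamma$. Discard those edges that have an end that is not tree-like, or a message of squared norm above $K/n$. A set $F$ of at least $\gamma n$ edges remains.

{\em Deleting edges:} Choose a constant $a_1>0$ such that $\ell=\lfloor a_1\log n\rfloor$ satisfies $\ell\le h$ and $(4d)^\ell\le n^{a_0}$. Delete each edge independently with a small constant probability $\rho\le1/2$, to be fixed shortly. Put $\chi_e=0$ if $e$ is deleted and $\chi_e=1/(1-\rho)$ otherwise.

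A {\em path from $(u,s)$} is the path from $u$ that follows a reduced word $t_1\cdots t_j$ with $t_1\ne s$. Denote its edges by $e_1,\ldots,e_j$ and its last vertex by $u_j$. For a family $y=(y_{u,s})$ of vectors in $\R^N$, define
$$W_{u,s}\,y=\theta_1^{-\ell}\sum\chi_{e_1}\cdots\chi_{e_\ell}\,U_{t_1}^{-1}\cdots U_{t_\ell}^{-1}\,y_{u_\ell,t_\ell^{-1}},$$
where the sum is over the $q^\ell$ paths of length $\ell$ from $(u,s)$. From now on let $y=(\theta_1/\theta)^\ell Y$ and $\hat Y_{u,s}=W_{u,s}y$.

The following variance computation is that of Kesten and Stigum \cite{KS}. By (\ref{eq:rec}) and telescoping,
$$\hat Y_{u,s}-Y_{u,s}=\sum_{j=1}^\ell\theta^{-j}\sum\chi_{e_1}\cdots\chi_{e_{j-1}}(\chi_{e_j}-1)\,U_{t_1}^{-1}\cdots U_{t_j}^{-1}\,Y_{u_j,t_j^{-1}},$$
where the inner sum is over the paths of length $j$ from $(u,s)$. If $u$ is tree-like, the terms are orthogonal in $L^2$, since of any two paths one has a last edge that the other avoids. As $(u,s)$ and the path vary, each pair $(u_j,t_j^{-1})$ arises $q^j$ times. Therefore
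$$\sum_{u\text{ tree-like}}\ \sum_s\E\|\hat Y_{u,s}-Y_{u,s}\|^2\le8d\rho\sum_{j\ge1}\Big(\frac q{\theta_1^2(1-\rho)}\Big)^j.$$
The right side tends to $0$ with $\rho$, because $\theta_1^2>q$.

Let $\zeta=\min(\sqrt K,\,b/(12d\sqrt K))$. Call $e\in F$ {\em faithful} if both its messages change by at most $\zeta/\sqrt n$ when $Y$ is replaced by $\hat Y$. The new messages of a faithful edge have squared norm at most $4K/n$, and the new value of $r_e$ is at least $b/(4dn)$. Fix $\rho$ so small that $\theta_1^2(1-\rho)^2>q$ and that, by Markov's inequality, the expected number of faithful edges is at least $\gamma n/2$.

Both ends of an edge $e\in F$ are tree-like, so its new messages do not involve $\chi_e$. The expected number of edges that are both faithful and deleted is thus at least $\rho\gamma n/2$. Hence there exist a deleted set $R\subset[d]\times[n]$, an index $i$ and a set $D\subset[n]$ with $|D|\ge\rho\gamma n/(2d)$, such that all the edges $(i,u)$ with $u\in D$ are faithful and deleted.

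{\em Counting:} Put $D'=\pi_i(D)$, $\tau=\pi_i|_D$, $W_u=U_iW_{u,g_i}$ and $W'_v=W_{v,g_i^{-1}}$. We check the hypotheses of Lemma \ref{le:predict}, with $m=2dnN$.
\begin{enumerate}
\item The paths from a tree-like vertex end at distinct vertices. So the matrices $W_u,W'_v$ have squared norm at most $(q/(\theta_1^2(1-\rho)^2))^\ell$, which is polynomially small in $n$.
\item We have $\|y\|^2\le8d\le4K$, and all $W_uy$ and $W'_vy$ have squared norm at most $4K/n$.
\item For a fixed word $t_1\cdots t_\ell$, the last vertex and the next-to-last vertex of a path are injective functions of its first vertex. So this word contributes a matrix of norm at most $2^\ell\cdot2\|X\|_{\rm op}$ to the matrix with columns $W'_vy$. By (\ref{eq:flat}), the latter has norm at most $2(2q)^\ell n^{-2a_0}\le2n^{-a_0}$.
\item We have $F_\tau(y)\ge b':=\rho\gamma b/(8d^2)$.
\end{enumerate}
Thus, for some constant $a>0$, the event of Lemma \ref{le:predict} occurs with parameters $a,b',4K$.

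Now let $\pi$ be random. Fix one of the $e^{O(n)}$ triples $(R,i,D)$ with $\{i\}\times D\subset R$, and condition on all values of $\pi$ except $\pi_i|_D$. This determines $D'$. It also determines the matrices $W_u$ and $W'_v$, as they involve only edges outside $R$. The bijection $\tau$ is still uniform. If some of these matrices has norm above $n^{-a}$, the situation just described cannot occur. Otherwise it has conditional probability $e^{-\Omega(n\log n)}$ by Lemma \ref{le:predict}. A union bound over the triples completes the proof.
\proofbox

There are at most $n\cdot n^{cdn}$ base graphs $G(\sigma)$ with at most $cn$ vertices, so a union bound gives:
\begin{corollary}
For every $\epsilon>0$ there is $c>0$ such that, with probability $1-O(1/n)$, the bound $\mu(H)\le2\sqrt q+\epsilon$ holds simultaneously for all bases with at most $cn$ vertices.
\end{corollary}
Here the base may be chosen after $\pi$. The linear order is optimal, since $G_B=G(\pi)$ gives $\mu(H)=2d$.

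\subsection{The full range of the bound $O(d^{3/4})$}

\begin{theorem}\label{th:large}
For every $d\ge2$ and $\epsilon>0$ there are $c,C>0$ such that for all $n$, all $N\le e^{cn\log n}$ and all $U\in\Or_N^d$,
$$\Pr\left[\mu(U,\pi)>(2d-1)^{3/4}+(2d-1)^{1/4}+\epsilon\right]\le C/n.$$
\end{theorem}
This is a genuine spectral gap for every $d$, because $2d-q^{3/4}-q^{1/4}=(q^{3/4}-1)(q^{1/4}-1)$. The proof uses the Cauchy--Schwarz duality of the large sieve to replace $U$ by an independent copy of $\pi$.

\medskip
\proof
Choose $\nu>0$ so that $\Theta=q^{3/4}e^\nu$ satisfies $\Theta+q/\Theta\le q^{3/4}+q^{1/4}+\epsilon$. Apply Proposition \ref{pr:ld} with the number $\epsilon'>0$ for which $\vartheta(2\sqrt q+\epsilon')=\sqrt q\,e^\nu$. This gives a set $\G$ and a constant $c_0$. Let $L$ be the largest even integer with $q^L\le e^{c_0n\log n}$.

Let $\phi_\pi(w)$ be the trace of $P_{\pi(w)}$ on $\one^\perp$, and put $\psi(w)=\E[1_\G(\pi)\phi_\pi(w)]$. Let $\pi'$ be an independent copy of $\pi$, and let $U'_i\in\Or_{n-1}$ be the restriction of $P_{\pi'_i}$ to $\one^\perp$. We use the upper bound of Lemma \ref{le:trace}, and then Proposition \ref{pr:ld} for each fixed $\pi'$:
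\begin{eqnarray*}
\sum_{w\in\mathcal C_L}\psi(w)^2&=&\E\Big[1_\G(\pi)1_\G(\pi')\sum_{w\in\mathcal C_L}\phi_{\pi'}(w)\phi_\pi(w)\Big]\\
&\le&(q+1)n^2\,\E\left[1_\G(\pi)\,\vartheta(\mu(U',\pi))^L\right]\\
&\le&(q+1)n^2\left(q^{L/2}e^{\nu L}+q^Le^{-c_0n\log n}\right)\ =\ O(n^2)\,q^{L/2}e^{\nu L}.
\end{eqnarray*}
Since $|\mathcal C_L|\le2q^L$, the Cauchy--Schwarz inequality gives $\sum_w|\psi(w)|=O(n)\,q^{3L/4}e^{\nu L/2}$. The lower bound of Lemma \ref{le:trace}, applied on $\R^N\otimes\one^\perp$, now yields
$$\E\left[1_\G(\pi)\,\vartheta(\mu(U,\pi))^L\right]\le3Nnq^{L/2}+\sum_{w\in\mathcal C_L}\Tr U(w)\,\psi(w)=O(Nn)\,q^{3L/4}e^{\nu L/2}.$$
Hence
$$\Pr[\mu(U,\pi)>\Theta+q/\Theta]\le\Pr[\pi\notin\G]+O(Nn)\,e^{-\nu L/2}.$$
This is $O(1/n)$ for $c=\nu c_0/(4\log q)$.
\proofbox

The range of $N$ cannot be extended, except for the value of $c$. The example is a permutation analogue of Pisier's Gaussian example \cite{Pis,CGV}.

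\begin{proposition}\label{pr:lower}
For every $n\ge2$ there is a connected base graph with at most $n(n!)^d$ vertices such that $\mu(H)\ge2d-2/n$ for every $\pi\in S_n^d$.
\end{proposition}
\proof
Let $G(\sigma')$ be the disjoint union of the graphs $G(\pi)$, over all $\pi\in S_n^d$ for which $G(\pi)$ is connected. Order the components cyclically and pick a vertex $x_j$ in the $j$-th one. Obtain $\sigma$ from $\sigma'$ by redefining $\sigma_1(x_j)=\sigma'_1(x_{j+1})$. Each removed edge lay on a cycle of $\sigma'_1$, so $G_B=G(\sigma)$ is connected.

If $G(\pi)$ is disconnected, then $\mu(H)=2d$. Otherwise put $X(x,u)=1_{x=u}-1/n$ for $x$ in the copy of $G(\pi)$, and $X(x,u)=0$ for all other $x$. Then $X\in\R^N\otimes\one^\perp$ and $\|X\|^2=n-1$. The vector $X$ is fixed by each $P_{\sigma'_i}\otimes P_{\pi_i}$, and only one vertex of the copy was rewired. So the adjacency matrix $A$ of $H$ satisfies
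$$2d\|X\|^2-\langle X,AX\rangle=\sum_i\|X-(P_{\sigma_i}\otimes P_{\pi_i})X\|^2\le2(n-1)/n.$$
\proofbox

\subsection{Products of many factors}
Let $\pi^{(1)},\ldots,\pi^{(k)}\in S_n^d$ be independent and uniform. Let $H_k$ be the graph on $[n]^k$ whose $i$-th permutation is $(\pi_i^{(1)},\ldots,\pi_i^{(k)})$. It is asked in \cite{DL} whether these graphs are expanders when $k$ grows with $n$. The result of \cite{BC23} covers $k\le(\log n)^{1-o(1)}$. In a related model, where the same permutations act on all coordinates, Cassidy \cite{Cas} obtains the optimal gap for $k$ up to a small power of $n$.

Write $\lambda(H_k)$ for the norm of the adjacency matrix on the complement of the constant vector.

\begin{corollary}\label{co:many}
For every $d\ge2$ and $\epsilon>0$ there is $c>0$ such that:
\begin{enumerate}
\item If $k\le cn/\log n$, then $\lambda(H_k)\le2\sqrt q+\epsilon$ with probability $1-O(k/n)$.
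\item If $k\le cn$, then $\lambda(H_k)\le q^{3/4}+q^{1/4}+\epsilon$ with probability $1-O(k/n)$.
\item If $d=2$, then $H_k$ is connected with probability at most $e^{-k/2n}$.
\end{enumerate}
Thus for $d=2$ the graph $H_k$ is an expander with probability $1-o(1)$ if and only if $k=o(n)$.
\end{corollary}
\proof
Let $H_0$ be a single vertex with $d$ loops. Each $H_j$ is a random tight product with base $H_{j-1}$, which has $n^{j-1}$ vertices and is independent of $\pi^{(j)}$. Every nontrivial eigenvalue of $H_k$ is new at some step. So claims 1 and 2 follow from Theorems \ref{th:main} and \ref{th:large} by a union bound.

By inclusion--exclusion, two random permutations have a common fixed point with probability at least $\frac1n-\frac1{2n(n-1)}\ge\frac1{2n}$. If this happens in any of the $k$ factors, then $H_k$ is disconnected. This proves claim 3.
\proofbox

\subsection{Conclusions and open questions}
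Table \ref{table} shows how the bounds depend on the size of the base.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Vertices in the base & $\mu(H)$ & Source\\
\hline
fixed & $O(d^{3/4})$ & \cite{DL}\\
$n^{(\log n)^{1-o(1)}}$ & $\le2\sqrt q+\epsilon$ & \cite{BC23}\\
$e^{cn}$ & $\le2\sqrt q+\epsilon$ & Theorem \ref{th:main}\\
$e^{cn\log n}$ & $\le q^{3/4}+q^{1/4}+\epsilon$ & Theorem \ref{th:large}\\
$n(n!)^d$ & can be $2d-o(1)$ & Proposition \ref{pr:lower}\\
\hline
\end{tabular}
\caption{New eigenvalues of a random tight product.}\label{table}
\end{table}

The threshold for a spectral gap is therefore $\log N=\Theta(n\log n)$. For the optimal constant, a factor of $\log n$ in $\log N$ remains between our upper and lower bounds.

\begin{question}
Does the bound $2\sqrt q+\epsilon$ hold for all bases with $e^{o(n\log n)}$ vertices?
\end{question}

The obstruction in Corollary \ref{co:many} becomes weaker as $d$ grows, since a common fixed point has probability of order $n^{1-d}$.

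\begin{question}
For $d\ge3$, is $H_k$ almost surely an expander whenever $k=o(n^{d-1})$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BL} Y. Bilu and N. Linial. Lifts, discrepancy and nearly optimal spectral gap. {\em Combinatorica} 26 (2006).
\bibitem{Bor} C. Bordenave. A new proof of Friedman's second eigenvalue theorem and its extension to random lifts. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).
\bibitem{BC19} C. Bordenave and B. Collins. Eigenvalues of random lifts and polynomials of random permutation matrices. {\em Ann. of Math.} 190 (2019).
\bibitem{BC23} C. Bordenave and B. Collins. Norm of matrix-valued polynomials in random unitaries and permutations. arXiv:2304.05714.
\bibitem{Cas} E. Cassidy. Random permutations acting on $k$-tuples have near-optimal spectral gap for $k=\mathrm{poly}(n)$. arXiv:2412.13941.
\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel. A new approach to strong convergence. {\em Ann. of Math.} 203 (2026).
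\bibitem{CGV} C.-F. Chen, J. Garza-Vargas and R. van Handel. A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593.
\bibitem{DL} A. Daniely and N. Linial. Tight products and graph expansion. arXiv:1001.3661.
\bibitem{Fri} J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. {\em Mem. Amer. Math. Soc.} 195 (2008).
\bibitem{Hay} T. P. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. {\em Proc. FOCS} (2006).
\bibitem{HMY} J. Huang, T. McKenzie and H.-T. Yau. Ramanujan property and edge universality of random regular graphs. arXiv:2412.20263.
\bibitem{KS} H. Kesten and B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. {\em Ann. Math. Statist.} 37 (1966).
\bibitem{MS} M. Magee and M. de la Salle. Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations. arXiv:2409.03626.
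\bibitem{MOP} S. Mohanty, R. O'Donnell and P. Paredes. Explicit near-Ramanujan graphs of every degree. {\em Proc. STOC} (2020).
\bibitem{Nil} A. Nilli. On the second eigenvalue of a graph. {\em Discrete Math.} 91 (1991).
\bibitem{Pis} G. Pisier. Random matrices and subexponential operator spaces. {\em Israel J. Math.} 203 (2014).
\bibitem{Tro} J. A. Tropp. User-friendly tail bounds for sums of random matrices. {\em Found. Comput. Math.} 12 (2012).
\end{thebibliography}

\end{document}
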